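# A short proof of the guarantees of the mixed clinching auction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sato (2026) designed a clinching auction for a mixture of divisible and indivisible goods with public budgets. He proved that it is budget feasible, incentive compatible, individually rational and Pareto optimal, and that it attains half of the optimal liquid welfare. We give a short, self-contained proof of this theorem for the same auction and in the same generality. Both efficiency guarantees follow from one inequality: no group of buyers can offer the seller more than the auction's revenue while keeping their utilities. The inequality is proved by a single integration over the price.

## 1. Introduction

### Previous results

Dobzinski, Lavi and Nisan [4] adapted Ausubel's clinching auction [1] to public budgets. Their auction satisfies incentive compatibility (IC), individual rationality (IR) and Pareto optimality (PO); see [3] for its divisible form. It was extended to polymatroid constraints by Goel, Mirrokni and Paes Leme [7] for divisible goods, and by Hirai and Sato [9] for indivisible goods. These auctions also attain half of the optimal liquid welfare [5, 9, 12].

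Sato [13] recently obtained all these guarantees for mixed goods (Theorem 1 below). To my knowledge, his is the only previous proof. Its hardest part is PO, which he proves separately from the liquid welfare bound, in two cases.

- With a positive divisible supply, the argument takes seven lemmas [13, Section 4.2 and Appendix G]. It describes who receives divisible goods and who keeps money, and matches gained units to lost units by a base-exchange theorem. It then constructs a supporting price and charges unspent budgets to the excess payments of a selected buyer.
- With no divisible supply, he identifies the auction with that of [9] and invokes the PO theorem proved there through a tight sets lemma.

### What is new

We prove a coalition inequality (Theorem 2), from which PO and the liquid welfare bound each follow in a few lines. Given any competing allocation, we track what each buyer would pay in total if she moved to her competing quantity at the current price. We stop tracking her when this bill reaches her budget or the price reaches her value. The bills together grow at a rate no greater than the unsold supply, and the integral of the unsold supply is the revenue.

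This argument treats buyers who gain and buyers who lose quantity alike. It needs no description of the final allocation, no matching, no supporting price and no tight sets. It also needs no separate case for purely indivisible goods. The only outside result used is the basic augmentation property of polymatroids. To my knowledge, Theorem 2 is new even for the two pure settings.

### What is borrowed

Lemma 3 is Sato's invariant, proved here directly. It uses the wishful allocation of [8]. The two-case argument that ends Lemma 4, and the formula for revenue as an integral, come from Sato's liquid welfare proof [13, Section 4.1]. Our contribution is to show that, with different stopping prices and a short argument for strictness, these tools prove PO as well.

The IC argument is the standard one for clinching auctions, and identity (4) is a form of Myerson's payment identity [11]. Liquid welfare bounds have been derived from coalition constraints before, in autobidding [10]. Every borrowed step is proved below.

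## 2. The auction and the theorems

### Model

There are buyers $N=\{1,\dots,n\}$, with $n\ge2$. Buyer $i$ has a private per-unit value $v_i>0$ and a public budget $B_i>0$, and she submits a positive bid. For a vector $x$, write $x(S)=\sum_{i\in S}x_i$.

Let $f:2^N\to\mathbb Z_+$ be monotone and submodular, with $f(\varnothing)=0$. The seller has $l=f(N)$ indivisible units and $m\ge0$ divisible units, and $s=l+m>0$. Let
$$Y=\{y\in\mathbb Z_+^N:\ y(S)\le f(S)\text{ for all }S\subseteq N\}.$$
A *base* is a vector $y\in Y$ with $y(N)=l$. An allocation $(y,z)$ is *feasible* if $y\in Y$, $z\ge0$ and $z(N)\le m$.

A buyer who receives $x_i=y_i+z_i$ and pays $p_i\le B_i$ has utility $v_ix_i-p_i$. The seller's utility is $p(N)$. A mechanism is *budget feasible* if it always has $p\le B$. It is *IC* if truthful bidding always maximizes a buyer's utility, and *IR* if truthful bidding always gives her nonnegative utility.

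A mechanism is *PO* if, under truthful bidding, no feasible allocation with payments $p'\le B$ makes all buyers and the seller weakly better off and one of them strictly better off. The payments $p'$ may be negative. Social and liquid welfare are
$$\mathrm{SW}(x)=\sum_i v_ix_i,\qquad \mathrm{LW}(x)=\sum_i\min\{v_ix_i,B_i\}.$$

We use one standard fact.

**Fact** (Edmonds [6]). *For $d\in\mathbb Z_+^N$, every maximal element of $\{y\in Y:y\le d\}$ has coordinate sum $\min_{T\subseteq N}\{f(T)+d(N\setminus T)\}$. In particular, bases exist. If some base is at most $d$, then every $y\in Y$ with $y\le d$ extends to a base $\bar y$ with $y\le\bar y\le d$.*

When some base is at most $d$, put
$$\mu_i=\mu_i(d)=\min\{y_i:\ y\text{ is a base and }y\le d\}.$$

### The auction

This is Algorithm 1 of [13]. It maintains a price $c$, quantities $x$, payments $p$, a set $A$ of active buyers and integer bounds $d$. Write $b_i=B_i-p_i$ for the remaining budgets and $r=s-x(N)$ for the unsold supply.

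Initially $c=0$, $p=0$, $A=N$, $d_i=f(\{i\})+1$ and $x_i=\mu_i(d)=l-f(N\setminus i)$. Sato normalizes to $f(N\setminus i)=l$, so that $x=0$. For general $f$ he first gives away exactly these quantities, so this initialization covers both cases. We count them as purchases at price $0$.

To *clinch* means that all $j\in A$ simultaneously buy
$$\max\{0,\ r-b(A\setminus j)/c,\ \mu_j-x_j\}$$
units at price $c$. While $x(N)<s$, the auction performs the first of the following steps that applies. Ties between buyers are broken in a fixed order.

1. **Exit.** Some $i\in A$ has bid equal to $c$. Remove $i$ from $A$, set $d_i\gets\min\{d_i,\lfloor x_i\rfloor\}$, and clinch.
2. **Decrement.** Some $i\in A$ has $b_i=c(d_i-x_i)>0$. Set $d_i\gets d_i-1$, and clinch.
3. **Rise.** Let $C=\{i\in A:b(A\setminus i)=cr\}$. Raise $c$ continuously. Each $i\in C$ buys at the current price, with $\dot x_i=r/c$ and $\dot b_i=-r$, where a dot denotes the derivative in $c$. Stop as soon as an exit or a decrement applies, some $i\in A$ has $b_i=0$, or some $i\in A\setminus C$ has $b(A\setminus i)=cr$.

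Each step ends with a *clean-up*: every $i\in A$ with $b_i=0$ is removed from $A$, and $d_i\gets\min\{d_i,\lfloor x_i\rfloor\}$. We do not call this removal an exit.

At the end, the auction greedily picks a base $y\le\min\{d,\lfloor x\rfloor\}$. It outputs the allocation $(y,x-y)$ and the payments $p$.

### Statements

**Theorem 1** (Main Theorem of [13]). *The auction terminates with a feasible allocation. It is budget feasible and satisfies IC, IR and PO. Under truthful bidding, its liquid welfare is at least half that of any feasible allocation.*

Let $x^{\rm f}$ and $p^{\rm f}$ be the final quantities and payments under truthful bidding. Put $u_i=v_ix_i^{\rm f}-p_i^{\rm f}$ and $\mathrm{Rev}=p^{\rm f}(N)$.

**Theorem 2.** *Let $(y^*,z^*)$ be any feasible allocation, let $w=y^*+z^*$, and put*
$$q_i=\min\{B_i,\ v_iw_i-u_i\}.$$

*(i) For every $S\subseteq N$, we have $q(S)\le \mathrm{Rev}$.*

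*(ii) If $\mathrm{SW}(w)>\mathrm{SW}(x^{\rm f})$, then $q(N)<\mathrm{Rev}$.*

The number $q_i$, which may be negative, is the most that buyer $i$ can pay for $w_i$ without being worse off than in the auction.

## 3. Feasibility and incentives

A *state* is a moment before or after a step, or inside a rise. Define the wishful allocation by
$$\psi_i=x_i+b_i/c\quad(i\in A),\qquad \psi_i=x_i\quad(i\notin A),$$
with $\psi_i=+\infty$ at $c=0$. Clinching does not change $\psi$. Put
$$g_i=s-\psi(N\setminus i),\qquad M_i=\max\{\mu_i,g_i\}.$$
For $c>0$ we have $g_i-x_i=r-b(A\setminus i)/c$. So clinching replaces each active $x_j$ by $\max\{x_j,M_j\}$, and $C=\{i\in A:x_i=g_i\}$. At $c=0$ the set $C$ is empty.

**Lemma 3.** *In every state:*

*(a) some base is at most $d$, and $d\le\psi$, and $\psi(N)\ge s$;*

*(b) $x_i=M_i$ for every $i\in N$.*

*Proof.* Both statements hold initially. Note that (a) gives $\mu_i\le d_i\le\psi_i$ and $g_i\le\psi_i$, so
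$$M_i\le\psi_i. \tag{1}$$
Together with (b), this shows that active buyers have $b_i\ge0$. The clean-up changes neither $\psi$ nor $d$, because $b_i=0$ implies $d_i\le\psi_i=x_i$.

No step increases $d$ or $\psi$; in a rise, $\dot\psi_i=-b_i/c^2$ for $i\in A$. Hence no $M_i$ decreases as long as (a) holds. For a buyer who is inactive or has just exited, (1) then gives $x_i\le M_i\le\psi_i=x_i$. It remains to check (a), and to check (b) for active buyers.

*Exit or decrement of $i$.* The new $d_i$ is at least $\mu_i$. In an exit this holds because the integer $\mu_i$ is at most $x_i$. In a decrement it holds because $\mu_i\le x_i<d_i$ beforehand. So a base attaining $\mu_i$ is still at most $d$.

A decrement does not change $\psi$. An exit lowers $\psi_i$ to $x_i$, which is at least the new $d_i$ and at least $g_i$. The inequality $\psi_i\ge g_i$ says that $\psi(N)\ge s$. Thus (a) holds, and clinching raises each active $x_j$ to the new $M_j$.

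*Rise.* Here $d$ and $\mu$ are fixed. Since $\dot r=-|C|r/c$, the supply $r$ stays positive, so $x$ does not decrease. For $i\in C$, both sides of $b(A\setminus i)=cr$ have derivative $(1-|C|)r$, so $x_i=g_i\ge\mu_i$ throughout. For $i\in A\setminus C$, we start with $x_i=\mu_i>g_i$, and the rise stops if $g_i$ reaches $x_i$. This proves (b) for active buyers.

The rise also stops if an active $\psi_i$ falls to $d_i$, since then $b_i=0$ or a decrement applies. So $d\le\psi$ persists. Finally, $A\neq\varnothing$, because $x(N)<s\le\psi(N)$ at the start. Any $i\in A$ has $\psi_i\ge x_i\ge g_i$ throughout, so $\psi(N)\ge s$. ∎

We can now prove every claim of Theorem 1 except the two efficiency guarantees.

**Termination.** There are at most $n$ removals from $A$, and finitely many decrements because $d\ge0$. Each rise ends, at the latest at the smallest active bid. A rise that leads to neither a removal nor a decrement enlarges $C$, and this can happen at most $n$ times in a row.

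**Budget feasibility.** Lemma 3 and (1) give $x\le\psi$ in every state, so no buyer overspends. Thus $0\le p\le B$.

**Feasibility.** In the final state, take a base $y\le d\le\psi$. Since $y(N)\le s\le\psi(N)$, there is a vector $x'$ with $y\le x'\le\psi$ and $x'(N)=s$. Then $x'_i\ge\mu_i$ and $x'_i\ge g_i$, so $x'\ge x$. As $x(N)\ge s$, we get $x'=x$. Hence $x(N)=s$, and some base is at most $\min\{d,\lfloor x\rfloor\}$. By the Fact, the greedy rule finds such a base. The remainder of $x$ is nonnegative and sums to $m$.

**IR and IC.** A buyer buys only at prices at most her bid, which gives IR. For IC, fix the other bids and compare two bids $a<a'$ of buyer $i$. The two runs agree until she exits at price $a$ in the first run, and they agree entirely if she never does. After that exit, she buys nothing in the first run, and she buys only at prices in $[a,a']$ in the second. So with value $a$ she weakly prefers the first run, and with value $a'$ she weakly prefers the second.

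## 4. Proof of Theorem 2

Bids are now truthful. For $t\ge0$, let $x_i(t)$, $p_i(t)$, $b_i(t)$ and $r(t)$ denote the values in the last state with price at most $t$. These functions are right-continuous, and they are constant from the final price on.

Every unit is sold, and a unit sold at price $c$ counts in $r(t)$ exactly when $t<c$. Therefore
$$\mathrm{Rev}=\int_0^\infty r(t)\,dt. \tag{2}$$

Define the *bill* of buyer $i$ at price $t$ by
$$\Phi_i(t)=p_i(t)+t\,\bigl(w_i-x_i(t)\bigr). \tag{3}$$
This would be her total payment if she bought, or sold back, at price $t$ so as to hold exactly $w_i$. A unit bought at price $c\le t$ contributes $t-c$ both to $t\,x_i(t)-p_i(t)$ and to $\int_0^t x_i$. Hence
$$\Phi_i(t)=\int_0^t\bigl(w_i-x_i(c)\bigr)\,dc. \tag{4}$$
So $\Phi_i$ is continuous and $\Phi_i(0)=0$. Since she buys nothing at prices above $v_i$, we also have $\Phi_i(v_i)=v_iw_i-u_i$.

Define her *stopping price* by
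$$\tau_i=\min\{t>0:\ \Phi_i(t)=B_i\ \text{ or }\ t=v_i\}.$$
Then $\Phi_i(\tau_i)$ equals $B_i$ or $v_iw_i-u_i$. In either case,
$$q_i\le\Phi_i(\tau_i). \tag{5}$$

Say that $i$ is *in play* in a state if the price is at most $\tau_i$ and she has not yet had an exit or a decrement at price $\tau_i$. In particular, she is in play whenever the price is below $\tau_i$.

**Lemma 4.** *If all buyers of a set $H$ are in play in some state, then in that state*
$$w(H)+x(N\setminus H)\le s.$$

*Proof.* We first show that each $i\in H$ has $w_i\le\psi_i$ and $y_i^*\le d_i$.

She has not exited, since $\tau_i\le v_i$. So in this state and all earlier ones, either $i\in A$ or $b_i=0$. In any of these states with price $c>0$, it follows that
$$c\,(\psi_i-w_i)=B_i-p_i-c\,(w_i-x_i)=B_i-\Phi_i(c).$$
The last equality holds because purchases at price $c$ do not change $p_i-cx_i$. Thus $\psi_i\ge w_i$, and the inequality is strict at prices below $\tau_i$.

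Initially $d_i>y_i^*$, and so far only decrements have changed $d_i$. Each took place at a price below $\tau_i$, when $d_i=\psi_i>w_i\ge y_i^*$. By integrality, $d_i\ge y_i^*$ still holds.

Now use Lemma 3(b). Suppose some $k\notin H$ has $x_k=g_k$. Since $w\le\psi$ on $H$ and $x\le\psi$ everywhere,
$$w(H)+x(N\setminus H)\le\psi(N\setminus k)+g_k=s.$$
Otherwise $x_k=\mu_k$ for all $k\notin H$. Set the coordinates of $y^*$ outside $H$ to zero, and use the Fact to extend the result to a base $\bar y\le d$. Then $\bar y_k\ge\mu_k=x_k$ outside $H$, so
$$w(H)+x(N\setminus H)\le\bar y(H)+m+\bar y(N\setminus H)=s.\qquad∎$$

**Proof of (i).** Define
$$\sigma_S(t)=r(t)-\sum_{i\in S:\ \tau_i>t}\bigl(w_i-x_i(t)\bigr).$$
Apply Lemma 4 to $\{i\in S:\tau_i>t\}$ in the last state with price at most $t$. It gives $\sigma_S(t)\ge0$. By (2) and (4),
$$\mathrm{Rev}-\sum_{i\in S}\Phi_i(\tau_i)=\int_0^\infty\sigma_S(t)\,dt\ \ge\ 0. \tag{6}$$
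Together with (5), this proves (i).

**Proof of (ii).** The function $\sigma_N$ is nonnegative and right-continuous. By (5) and (6), it suffices to find one price $t$ with $\sigma_N(t)>0$.

If $\tau_i<v_i$, then $\Phi_i(\tau_i)=B_i$. By (3), this means
$$w_i-x_i(\tau_i)=b_i(\tau_i)/\tau_i. \tag{7}$$
Let
$$J=\{i:\ \tau_i<v_i\ \text{ and }\ b_i(\tau_i)>0\}.$$
A buyer $i\notin J$ either has $\tau_i=v_i$, or has spent her budget by price $\tau_i$ and holds exactly $w_i$, by (7). In both cases she buys nothing at prices above $\tau_i$, and $\Phi_i(\tau_i)=\Phi_i(v_i)=v_iw_i-u_i$.

If $J$ were empty, (6) would give $\mathrm{SW}(w)\le \mathrm{Rev}+u(N)=\mathrm{SW}(x^{\rm f})$, contrary to the hypothesis. So choose $j\in J$ with $t=\tau_j$ as small as possible, and put
$$H=\{i:\tau_i>t\}\ \cup\ \{i:\tau_i=t<v_i\}.$$
Consider the first state at price $t$ in which no exit applies. If the auction ends before reaching such a state, take the final state instead. The chosen state has two properties.

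- *All buyers in $H$ are in play.* Their values exceed $t$, so they have not exited. No decrement has occurred at price $t$, because exits take priority over decrements.
- *All buyers outside $H$ have finished buying.* This is clear if the state is final. Otherwise, such a buyer either has $v_i\le t$ and is inactive, or has $\tau_i<t$ and so is not in $J$.

By the second property, $x_i=x_i(t)$ in this state for all $i\notin H$. Lemma 4 therefore gives $\sum_{i\in H}(w_i-x_i(t))\le r(t)$. Using (7), we conclude that
$$\sigma_N(t)\ \ge\sum_{i:\ \tau_i=t<v_i}\bigl(w_i-x_i(t)\bigr)=\sum_{i:\ \tau_i=t<v_i}\frac{b_i(t)}{t}\ \ge\ \frac{b_j(t)}{t}>0.\qquad∎$$

## 5. End of the proof of Theorem 1

**Pareto optimality.** Suppose that a feasible allocation with totals $w$ and payments $p'\le B$ is a Pareto improvement. No buyer is worse off, so $p'_i\le q_i$. The seller is not worse off, so $\mathrm{Rev}\le p'(N)\le q(N)$. Adding the utilities of all buyers and the seller gives $\mathrm{SW}(w)>\mathrm{SW}(x^{\rm f})$. This contradicts Theorem 2(ii).

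**Liquid welfare.** Let $w$ be the totals of any feasible allocation, and let $S=\{i:u_i<B_i\}$. For $i\in S$ we have $\min\{v_iw_i,B_i\}\le q_i+u_i$, because $u_i\ge0$. For $i\notin S$ we bound this minimum by $B_i$. Theorem 2(i) then gives
$$\mathrm{LW}(w)\ \le\ \mathrm{Rev}+\sum_i\min\{u_i,B_i\}. \tag{8}$$
By IR and $0\le p^{\rm f}\le B$, both $p_i^{\rm f}$ and $\min\{u_i,B_i\}$ are at most $\min\{v_ix_i^{\rm f},B_i\}$. Hence $\mathrm{LW}(w)\le2\,\mathrm{LW}(x^{\rm f})$. ∎

## 6. Remarks

1. Theorem 2(i) and IR show that the outcome lies in the core: no coalition can trade among its own members, within their budgets, so that all of them are strictly better off. This is a budgeted counterpart of the core property of Vickrey outcomes for substitutes [2].

2. Inequality (8) sharpens both welfare bounds stated in [13], namely $\mathrm{LW}(w)\le\mathrm{Rev}+\mathrm{LW}(x^{\rm f})$ and $\mathrm{LW}(w)\le\mathrm{SW}(x^{\rm f})$.

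3. Any proof of PO must use the priority of exits over decrements, as ours does in Theorem 2(ii). Take one unrestricted item, $m=0$, $v=(2,1)$ and $B=(1,3)$. At price $1$, both the exit of buyer 2 and a decrement of buyer 1 apply. If the decrement came first, buyer 2 would buy the item at price $1$. Selling it to buyer 1 at the same price would then be a Pareto improvement.
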